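\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\BC{\mathbb C}
\def\bv{\mathbf v}\def\eee{\mathbf e}\def\bV{\mathbf V}\def\bW{\mathbf W}
\def\G{\Gamma}\def\ot{\otimes}\def\cP{\mathcal P}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title{On the Zariski closure of subcritical tensor network states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg, Qi and Ye showed that a space of tensor network states is not Zariski closed if its graph has a cycle along which each physical dimension is at least the product of the incident bond dimensions. We treat the subcritical range. For every $2$-connected graph it is enough that each physical dimension be at least the \emph{sum of the two largest} incident bond dimensions, and this is optimal within a factor of two. For loops and square tori with any physical dimension $d\ge 2$ and bond dimension $m\geq 2$, we find the size at which closedness is lost, up to an additive constant. It is $n=\log_d(nm^2)+O(1)$ vertices for a loop, and side length $2\sqrt{\log_d m}+O(1)$ for a torus. The proofs use a criterion that produces a hypersurface of missing limits from a rank computation.
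\end{abstract}

\maketitle

\section{Introduction}

\subsection{Origin of the problem}
In many-body physics one minimizes an energy over the tensors obtained by contracting small tensors along a graph. When this set is not closed, a minimizer need not exist. Answering a question of L.~Grasedyck, Landsberg, Qi and Ye \cite{LQY} showed that closedness fails when the graph has a cycle of vertices with large physical dimensions. In simulations the physical dimension is usually small, often two, and the bond dimension is large. This paper concerns the dimensions below those of \cite{LQY}.

\subsection{Definitions and notation}
Let $\G$ be a simple graph with $n$ vertices, oriented arbitrarily. Attach to each vertex $j$ a complex vector space $V_j$ of \emph{physical dimension} $\bv_j$, and to each edge $s$ a space $E_s$ of \emph{bond dimension} $\eee_s$. We assume $\eee_s\ge2$, since an edge with $\eee_s=1$ may be erased. Put
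$$
W_j=\bigotimes_{s\in in(j)}E_s\ot\bigotimes_{s\in out(j)}E_s^*,\qquad
\bW=\bigoplus_j V_j\ot W_j,\qquad \bV=\bigotimes_jV_j .
$$
Contraction along the edges is a polynomial map $\Phi:\bW\to\bV$. Its image is the set $TNS(\G,\vec\eee,\bV)$ of \emph{tensor network states}. The vertex $j$ is \emph{critical} if $\bv_j=\dim W_j$, and we call it \emph{subcritical} if $\bv_j<\dim W_j$. When all bond dimensions equal $m$ and all physical dimensions equal $d$, we write $TNS(\G,m,d)$.

Index a basis of $V_j$ by $\Omega_j=\{0,\dots,\bv_j-1\}$. A point $B\in\bW$ then consists of \emph{slices} $B_j^a\in W_j$, $a\in\Omega_j$.

\subsection{Grasedyck's question for subcritical dimensions}
The main theorem of \cite{LQY} says that $TNS(\G,\vec\eee,\bV)$ is not Zariski closed if $\G$ has a cycle without subcritical vertices. Our first result replaces the product of the bond dimensions by a sum of two of them.

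\begin{theorem}\label{graphs}
Let $\G_0$ be a maximal $2$-connected subgraph of $\G$ with at least three vertices. For $j\in\G_0$ let $\eee_j'\ge\eee_j''$ be the two largest bond dimensions of edges of $\G_0$ at $j$. Suppose that for all $j\in\G_0$
\begin{equation}\label{hyp}
\bv_j\ \ge\ \begin{cases}\eee_j'+\eee_j''&\text{if $j$ lies on a triangle,}\\ \eee_j'+1&\text{otherwise.}\end{cases}
\end{equation}
Then $TNS(\G,\vec\eee,\bV)$ is not Zariski closed.
\end{theorem}

Thus $TNS(\G,m,d)$ is not closed for any graph with a cycle once $d\ge 2m$, whatever the valences. If the graph has no triangles, $d>m$ is enough. On the other hand, if some vertex is adjacent to all the others and $d\le m$, then $TNS(\G,m,d)=\bV$. For the triangle-free case see Example \ref{four}.

The next two theorems allow every $d\ge2$ and $m\ge 2$. In each, the two bounds match up to an additive constant.

\begin{theorem}\label{loops}
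Let $\G$ be a loop with $n\ge 3$ vertices.
\begin{enumerate}
\item If $n\ge\log_d(nm^2)+14$, then $TNS(\G,m,d)$ is not Zariski closed.
\item If $n\le\log_d(nm^2)-12$, then $TNS(\G,m,d)=\bV$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{tori}
There is an absolute constant $C$ with the following property. Let $\G$ be the $L\times L$ square lattice with periodic boundary conditions, $L\ge3$.
\begin{enumerate}
\item If $L\ge2\sqrt{\log_dm}+C$, then $TNS(\G,m,d)$ is not Zariski closed.
\item If $L\le2\sqrt{\log_dm}-1$, then $TNS(\G,m,d)=\bV$.
\end{enumerate}
\end{theorem}

In the non-closed cases of these two theorems, and in Theorem \ref{graphs} when $\G=\G_0$, the closure contains a hypersurface whose general point is not a tensor network state.

We do not classify all closed networks, and we leave open the ranges between the bounds above. The examples of \S\ref{closed} show that neither a count of parameters nor the ranks of flattenings can give such a classification. Note also that \eqref{hyp} is imposed on all of $\G_0$, while the stronger hypothesis of \cite{LQY} is imposed on one cycle. So Theorem \ref{graphs} does not cover a critical cycle whose $2$-connected component has other vertices of very small dimension.

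\subsection{Connections to earlier work}
The closest work is that of Barthel, Lu and Friesecke \cite{BLF}. They reach small physical dimensions on long loops and large lattices, using explicit states on critical loops whose sites are then subdivided. Grouping the vertices into three or more non-subcritical blocks requires $n\ge6\log_dm$ on a loop. On a torus it requires $L$ to be at least a constant multiple of $\log_dm$, by the isoperimetric inequality. No such grouping exists near the thresholds of Theorems \ref{loops} and \ref{tori} when $\log_d m$ is large.

Christandl, Lucia, Vrana and Werner \cite{CLVW} exhibited a missing limit for the triangle with $m=2$ and $d=3$. Translation invariant states, which form a different set, are treated in \cite{HMS,BLF}. The dimension of the closure is studied in \cite{BDG,BG,Cheng}.

We do not exhibit the missing tensors. We obtain them as poles of an invariant, in \S\ref{zar}. That argument spends one slice at each vertex, much as Casarotti and Mella \cite{CM} spend one point to pass from non-defectivity to identifiability of secant varieties. It reduces each theorem to a computation of $d\Phi$, carried out in \S\S\ref{secgraphs}--\ref{sectori}. The sources of the ideas used there are given in those sections.

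\section{Zariski closure}\label{zar}

The \emph{gauge group} $\prod_sSL(E_s)\times\{\lambda\in(\BC^*)^n\mid\prod\lambda_j=1\}$ acts on $\bW$ and preserves $\Phi$. Its dimension is $g=\sum_s(\eee_s^2-1)+n-1$.

\begin{definition}
A network is \emph{rigid} if, at a general $B\in\bW$, the kernel of $d\Phi_B$ is the tangent space to the gauge orbit of $B$.
\end{definition}

The kernel always contains this tangent space. By semicontinuity, a network is rigid as soon as the two agree at one point. In particular it is rigid if some orbit has dimension $g$ and $\rank d\Phi_B\ge\dim\bW-g$ for some $B$.

\begin{theorem}\label{crit}
Let $\G$ contain a cycle. Suppose that for each vertex $j$ there is a rigid network with the same graph and bond dimensions, whose physical dimensions satisfy $1\le\bv_i'\le\bv_i$ for all $i$, and $\bv_j'<\bv_j$. Then the closure $Y$ of $TNS(\G,\vec\eee,\bV)$ contains an irreducible hypersurface whose general point is not in $TNS(\G,\vec\eee,\bV)$.
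\end{theorem}

\begin{proof}
Regard $\BC[Y]$ as the graded subalgebra of $\BC[\bW]$ generated by the coordinates of $\Phi$. Fix an edge $s$ on a cycle. Contracting the slices $B_i^0$ along all edges except $s$ gives an endomorphism $R$ of $E_s$. Put $h=\trace(R^2)\in\BC[\bW]$.

The polynomial $h$ is gauge invariant. In a rigid network $dh$ therefore vanishes on $\ker d\Phi$ at a general point, so $h$ is algebraic over the coordinates of $\Phi$. Hence, for each $j$:
\begin{equation}\label{alg}
\begin{array}{c}\text{$h$ is algebraic over the coordinates of $\Phi$}\\ \text{that do not involve the last slice of $B_j$.}\end{array}
\end{equation}

However, $h$ is not integral over $\BC[Y]$. To see this, set $B_i^a=0$ for $a>0$. Choose the $B_i^0$ to use only the first basis vector on edges off the cycle, and to be $2\times2$ identity matrices along the cycle, except for one matrix $\operatorname{diag}(1,-1)$. Then $\Phi(B)=0$ and $h(B)=2$. A homogeneous monic equation for $h$ over $\BC[Y]$ would force $h(B)=0$.

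For $f\in\BC[\bW]$ algebraic over $\BC(Y)$, let $\Pol(f)$ be the set of $y\in Y$ such that $f$ is not integral over $\mathcal O_{Y,y}$. The coefficients of the minimal polynomial of $f$ have polar divisors on the normalization of $Y$, and $\Pol(f)$ is the image of their union. So $\Pol(f)$ is closed of pure codimension one, or empty. It is empty only if $f$ is integral over $\BC[Y]$. Let $Z$ be a component of $\Pol(h)$.

We claim $Z$ is stable under $G=\prod GL(V_j)$. The $G$-translates of $h$ span a finite dimensional space, and $\Pol(f_1+f_2)\subset\Pol(f_1)\cup\Pol(f_2)$. So all translates of $Z$ lie in a fixed finite union of hypersurfaces of $Y$. As $G$ is connected, the claim follows.

Suppose the constructible set $Z\cap\Phi(\bW)$ were dense in $Z$. Then a component $H$ of $\Phi^{-1}(Z)$ dominates $Z$. By the theorem on the dimension of fibers,
$$
\dim H\ge\dim Z+\dim\bW-\dim Y=\dim\bW-1 .
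$$
So $H$ is the zero set of an irreducible polynomial $f$, and $H$ is $G$-stable.

Fix $j$, and let $p_j\in\BC[Y]$ be the leading coefficient of an equation for $h$ given by \eqref{alg}. Then $p_j$ vanishes on $\Pol(h)$, so $f$ divides $p_j$ in $\BC[\bW]$. Therefore $f$ does not involve the last slice of $B_j$. Since $GL(V_j)$ contains the permutations of the slices, $f$ does not involve $B_j$ at all. This holds for all $j$, so $f$ is constant, a contradiction.
\end{proof}

\section{Arbitrary graphs}\label{secgraphs}

We compute $d\Phi$ at a point where the state is a product of edge weights. We divide by the state, and sort the resulting functions by the variables they depend on. Cheng \cite{Cheng} uses this device when physical and bond dimensions are equal, where it can leave a kernel larger than the gauge directions.

\begin{proposition}\label{rigidgraph}
Let $\G=\G_0$. Suppose \eqref{hyp} holds, except that at one \emph{exceptional} vertex the physical dimension may be smaller by one. Then the network is rigid.
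\end{proposition}

\begin{proof}
Write $\eee_{ju}$ for the bond dimension of the edge $ju$. For each ordered pair of adjacent vertices, take a function $\xi_{ju}:\Omega_j\to\BC^{\eee_{ju}-1}$ with $\xi_{ju}(0)=0$, and otherwise general. Using dual bases on each edge, put
$$
B_j^a=\bigotimes_{u\sim j}\bigl(1,\xi_{ju}(a)\bigr).
$$
View tensors as functions of $(a_j)\in\prod\Omega_j$. Then $T=\Phi(B)$ is the product over the edges of the nowhere zero functions $K_{uj}=1+\xi_{uj}(a_u)\cdot\xi_{ju}(a_j)$.

If an element of the gauge Lie algebra kills $B$, each vector $(1,\xi_{ju}(a))$ is an eigenvector of its component on the edge $ju$. At a non-exceptional end of the edge there are at least $\eee_{ju}+1$ such vectors in general position. So all the traceless components vanish, and then so do the scalars. The orbit of $B$ thus has dimension $g$. It remains to show $\rank d\Phi_B\ge\dim\bW-g$.

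\smallskip\noindent\emph{Sorting by variables.}
Put $\eta_{uj}=\xi_{uj}(a_u)/K_{uj}$. For fixed $a_j$, the coordinates of $(1,\xi_{uj}(a_u))/K_{uj}$ span the same space as $1$ and the coordinates of $\eta_{uj}$.

For a nonempty set $A$ of vertices, let $D(A)$ consist of those $j\in A$ adjacent to all other vertices of $A$. The image of $d\Phi_B$, divided by $T$, is the sum over $A$ and $j\in D(A)$ of the spaces $F_j^A$ of functions
$$
f_j=\Bigl\langle c_j(a_j),\bigotimes_{u\in A\setminus j}\eta_{uj}\Bigr\rangle,\qquad
c_j:\Omega_j\to\bigotimes_{u\in A\setminus j}\BC^{\eee_{uj}-1}\ \text{ arbitrary}.
$$
The dimensions $n_j^A=\bv_j\prod_{u\in A\setminus j}(\eee_{uj}-1)$ of the spaces of coefficients $c_j$ add up to $\dim\bW$.

For functions of the variables in $A$, let $\Delta_A=\prod_{u\in A}(1-\mathrm{ev}_u)$, where $\mathrm{ev}_u$ sets $a_u=0$. The space of all functions is the direct sum of the constants and the images of the $\Delta_A$. Filtering by the number of variables gives
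\begin{equation}\label{filter}
\rank d\Phi_B\ \ge\ 1+\sum_A\dim\Delta_A\Bigl(\sum_{j\in D(A)}F_j^A\Bigr).
\end{equation}
The term for $A=\{j\}$ is $n_j^A-1$.

Let $A=\{i,j\}$ be an edge with bond dimension $\eee$. Together with the functions of one variable, $F_i^A+F_j^A$ spans the tangent space at $K_{ij}$ to the matrices of rank $\eee$, divided by $K_{ij}$. So the term for $A$ is
$$
\eee(\bv_i+\bv_j-\eee)-(\bv_i+\bv_j-1)=n_i^A+n_j^A-(\eee^2-1).
$$
Hence \eqref{filter} gives the desired bound, provided that for each $A$ with $|A|\ge3$
\begin{equation}\label{inj}
\sum_{j\in D(A)}\Delta_Af_j=0\quad\text{implies that all $c_j=0$.}
\end{equation}
This is an open condition on $\xi$, so we may verify it at a special $\xi$ depending on $A$. Note that $\Delta_Af_j=f_j-f_j|_{a_j=0}$.

\smallskip\noindent\emph{The special point.}
Order $A$ cyclically, writing $u\pm1$ for the neighbors of $u$ in this order. For adjacent $u,w\in A$ choose $Z_{uw}\subset\Omega_u\setminus\{0\}$ of size $\eee_{uw}-1$. If $u$ is not exceptional, reserve a further nonzero point $*_u$ outside all the $Z_{uw}$. If $|D(A)|\ge2$, every vertex of $A$ lies on a triangle. In that case we also require $Z_{u,u+1}$, when defined, to be disjoint from the other $Z_{uw}$. By \eqref{hyp} there is room for these choices.

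Let $\xi_{uw}$ map $Z_{uw}$ bijectively to the standard basis, send $*_u$ to $(2,\dots,2)$, and vanish elsewhere. All the $K_{uw}$ are then positive. We write $x=(x_w)$ for multi-indices, and identify $Z_{uw}$ with the set of indices.

Assume the relation in \eqref{inj} and fix $j\in D(A)$. Evaluate it with $a_j$ arbitrary and $a_w=x_w\in Z_{wj}$ for $w\ne j$. Let $i\in D(A)\setminus j$. One of $w=i-1$, $w=j-1$ lies outside $\{i,j\}$. For this $w$ the sets $Z_{wi}$ and $Z_{wj}$ are disjoint, so $\xi_{wi}(a_w)=0$ and the $i$-th term vanishes. The $j$-th term gives
\begin{equation}\label{cj}
c_j(a_j)[x]=c_j(0)[x]\prod_{w\in A\setminus j}\bigl(1+\xi_{jw}(a_j)[x_w]\bigr).
\end{equation}
This holds for all $j\in D(A)$, so it remains to show $c_j(0)=0$.

Fix $j$ again, and choose a non-exceptional $u\in A\setminus j$. Evaluate the relation at $a_u=*_u$, $a_j=y\in Z_{ju}$, and $a_w\in Z_{wj}$ for $w\ne u,j$. Substitute \eqref{cj}. For $w\ne u$, the vector $\xi_{wi}(a_w)$ is zero or a basis vector, and the $w$-th factor of \eqref{cj} cancels the denominator of $\eta_{wi}$. So the term $i=u$, if present, vanishes. For $i\ne u$ the $i$-th term is
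\begin{equation}\label{term}
\sum_xc_i(0)[x]\Bigl(\prod_{w\in A\setminus i}\xi_{wi}(a_w)[x_w]\Bigr)
\Bigl(\frac{1+\xi_{iu}(a_i)[x_u]}{K_{ui}(*_u,a_i)}-1\Bigr).
\end{equation}
This is zero for $i\ne j$, as one sees in three cases.
\begin{itemize}
\item If $i=j+1$, then $\xi_{ji}(a_j)=0$.
\item If $j=i+1$, then $\xi_{iu}(a_i)=0$, and the last factor vanishes.
\item Otherwise one of $w=i-1$, $w=j-1$ lies outside $\{i,j,u\}$, and $\xi_{wi}(a_w)=0$.
\end{itemize}
For $i=j$, the sum \eqref{term} equals
$$
\tfrac23\Bigl(c_j(0)[y,x']-2\sum_{x_u}c_j(0)[x_u,x']\Bigr),\qquad x'=(a_w)_{w\ne u,j}.
$$
If $J$ is a square matrix of ones, $I-2J$ is invertible. Hence $c_j(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
If $\G=\G_0$, combine Proposition \ref{rigidgraph} with Theorem \ref{crit}.

In general, each component of $\G\setminus\G_0$ is attached to at most one vertex of $\G_0$. After its physical indices are contracted with covectors, it can be absorbed into that vertex, or into a scalar. Fix a nonzero product vector $\omega\in\bigotimes_{j\notin\G_0}V_j$. It follows that $T\ot\omega$ is a tensor network state for $\G$ if and only if $T$ is one for $\G_0$. So closedness for $\G$ would imply closedness for $\G_0$.
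\end{proof}

\section{Loops}\label{secloops}

On a loop with bond dimension $m$ the slices are matrices $P_j^a\in\Mat=\Mat_{m\times m}$, and the coordinates of $\Phi$ are $\trace(P_1^{a_1}\cdots P_n^{a_n})$. Let $j^-$ and $j^+$ be the edges before and after $j$. Let $\alpha_j:V_j\ot\Mat\to\bV$ be the restriction of $d\Phi_P$ to the $j$-th summand.

\begin{lemma}\label{pass}
Along a path, suppose each vertex $j$ carries matrices $P_j^a$ with $P_j^0$ invertible. Suppose that at two of the vertices there is also a slice $P_j^1$, general given the $P_i^0$. If $X_{j^-}P_j^a=P_j^aX_{j^+}$ for all $j$ and $a$, then all the $X_s$ are scalar.
\end{lemma}

\begin{proof}
Change bases on the edges so that all $P_j^0=I$. The $X_s$ are then equal, and they commute with two general matrices.
\end{proof}

\begin{proposition}\label{rigidloop}
Consider a loop with $N$ vertices of physical dimension $d$, carrying general slices, and any number of vertices of physical dimension one, carrying the identity. Assume $N\ge\log_d(Nm^2)+13$. Then:
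\begin{enumerate}
\item each $\alpha_j$ is injective;
\item if $\sum_j\alpha_j(\zeta_j)=0$, there are $X_s\in\Mat$ with $\zeta_j^a=X_{j^-}P_j^a-P_j^aX_{j^+}$ for all $j$ and $a$.
\end{enumerate}
In particular the network is rigid.
\end{proposition}

The proof labels the bond spaces by prefixes and suffixes of words, as in the cross approximation of tensor trains \cite{OT} and the description of matrix product states by automata \cite{CB}. A long run of zeros serves as a synchronization mark, as in \cite{Gilbert}.

\begin{proof}
A variation $\zeta$ at a vertex carrying the identity is gauge equivalent to the variation $\zeta P_i$ at the next vertex $i$ of dimension $d$, and $P_i^0$ is invertible. So we may assume all vertices have dimension $d$. By Lemma \ref{pass} a general orbit has dimension $g=Nm^2-1$. It suffices to find one point where the $\alpha_j$ are injective and
$$
\rank d\Phi\ge N(d-1)m^2+1 .
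$$

\smallskip\noindent\emph{The labels.}
Put $k=\lceil\log_d4m\rceil$ and $r=N-1-2k$. The hypothesis gives $r>\log_dN+6$, so $r>6$ and $d^r\ge4k$. For a word $x$ in the letters $0,\dots,d-1$, let $|x|$ be its length, $\bar x$ its reverse, and $\tau(x)$ its number of trailing zeros.

We claim there is a prefix-closed set $\cP$ of $m$ words of length at most $k$, such that no $x\in\cP$ starts with $0$ or has $r$ consecutive zeros, and
\begin{equation}\label{tail}
\tau(x)\le k-|x|+2\qquad\text{for all }x\in\cP .
\end{equation}
Take a random word of length $k$ with nonzero first letter. It has $r$ consecutive zeros with probability at most $kd^{-r}\le1/4$. Some prefix violates \eqref{tail} with probability at most $\sum_{i\ge0}d^{-i-3}\le1/4$. So at least $(d-1)d^{k-1}/2\ge m$ words have only admissible prefixes. Choose $\cP$ among these prefixes.

Index rows and columns by $\cP$. Let $M^a$ have entries $1$ in positions $(x,xa)$ and $(xa,x)$ whenever $xa\in\cP$, and also in position $(\emptyset,\emptyset)$ if $a=0$. Its other entries are zero. At every vertex put $P^a=\Lambda M^a\Lambda$, where $\Lambda=\operatorname{diag}(t^{|x|})$.

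Apply $\alpha_j$ to the matrix unit in position $(x,y)$ of the slice $a$. The result is a sum over walks of $N-1$ steps from $y$ to $x$, in which the length of the label changes by at most one at each step. Exactly one walk has the lowest power of $t$. It deletes the letters of $y$ one by one, waits at $\emptyset$, and then builds $x$. So after rescaling, this tangent vector tends as $t\to0$ to the basis vector of $\bV$ indexed by the cyclic word
\begin{equation}\label{word}
I=x\,a\,\bar y\,0^b,\qquad b=r+(k-|x|)+(k-|y|),
\end{equation}
with $a$ at the vertex $j$. Call $j$ a \emph{center} of $I$, and call the block $0^b$ the \emph{gap}. For general $t$, the rank of $d\Phi$ is at least the number of distinct words \eqref{word}.

\smallskip\noindent\emph{Counting the words.}
Suppose $I$ is not identically zero. Runs of zeros inside $x$ or $\bar y$ have length less than $r\le b$. By \eqref{tail}, a run inside $xa\bar y$ passing through $a$ has length at most
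$$
\tau(x)+1+\tau(y)\le b-r+5<b .
$$
Such a run merges with the gap only when $x$ or $y$ is empty, and then on one side only.

Hence $I$ has a unique longest run of zeros, say of length $\ell$, and the gap is an initial or final segment of it of length greater than $\ell/2$. The $\lceil\ell/2\rceil$-th vertex of this run depends only on $I$, and it lies in the gap of every expression \eqref{word} of $I$. Delete it, so that the loop becomes a path.

Now $x$ is the part of $I$ to the left of $j$ with its leading zeros removed, and $y$ is obtained in the same way from the right. So $I$ and $j$ determine $(x,a,y)$. This proves that $\alpha_j$ is injective for general $t$.

As $\cP$ is prefix-closed, the condition $x\in\cP$ defines an initial segment of the path, and $y\in\cP$ a final segment. So the centers of $I$ form an interval. If both ends of an edge of this path are centers, then $I$ consists of $x'\bar y$ and zeros, split at that edge, where $x',y\in\cP$ are not both empty. For a given edge there are at most $m^2-1$ such words. Counting the zero word once, the number of distinct words is at least
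$$
1+N(dm^2-1)-N(m^2-1)=N(d-1)m^2+1. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{loops}]
For (1), lower any one physical dimension to $1$. Proposition \ref{rigidloop} applies with $N=n-1$, so Theorem \ref{crit} applies.

For (2), we use a standard fact \cite[\S7.2.1.1]{Knuth}. If a word is lexicographically least among its rotations, its prefix of length $\ell$ is a prefix of $www\cdots$ for a Lyndon word $w$ with $|w|\le\ell$. There are at most $d^i/i$ Lyndon words of length $i$. So the number of such prefixes is at most
$$
\sum_{i\le\ell}\frac{d^i}i\le\frac{d^\ell}\ell\sum_{u\ge0}(u+1)2^{-u}=\frac{4d^\ell}\ell .
$$

Given $T\in\bV$, write $T=\sum_pT_p$, where $T_p$ is supported on cyclic words with a least rotation starting at the vertex $p$. Consider the path $p,p+1,\dots,p-1$. The flattening of $T_p$ after $\ell$ vertices has rank at most $\rho_\ell=\min(4d^\ell/\ell,\,d^{n-\ell})$. On a path, bounds on these ranks characterize the tensor network states \cite[Prop.~1]{BLF}. So $T_p$ is a state on the loop with bond dimensions at most $1,\rho_1,\dots,\rho_{n-1}$, starting from the edge $p^-$.

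Block diagonal sums now represent $T$ with bond dimension at most $1+\sum\rho_\ell$ on every edge. Split the sum at $\ell_0=\lfloor(n+\log_dn)/2\rfloor\ge n/3$. This gives
$$
1+\sum_\ell\rho_\ell\le1+\frac{16\,d^{\ell_0}}{\ell_0}+2d^{\,n-\ell_0-1}\le51\sqrt{d^n/n}.
$$
The right side is at most $m$, because $nm^2\ge d^{12}d^n\ge 4096\,d^n$.
\end{proof}

\section{Tori}\label{sectori}

We decompose the torus into two Hamiltonian cycles, as Kotzig \cite{Kotzig} did. Color the rows red and the columns blue. Choose an injection $\pi:\{0,\dots,L-2\}\to\mathbb Z/L$. Call the unit squares with lower left vertices $(\pi(q),q)$ \emph{switches}, and call their vertices \emph{corners}.

The switches have no edges in common. Exchange the two colors on the four sides of each switch. Each exchange merges two red cycles into one, and two blue cycles into one. We end with one red and one blue Hamiltonian cycle.

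\begin{proof}[Proof of Theorem \ref{tori}(2)]
Put $k=\lfloor\log_dm\rfloor$. The hypothesis gives $L^2-1\le4k$. Place an arbitrary tensor of $\bV$ at one vertex $o$, and assign at most $2k$ of the other vertices to each cycle. On each cycle, the first $k$ assigned vertices after $o$ pass their physical index backward to $o$, and the rest pass it forward. No edge carries more than $k$ indices, and $d^k\le m$.
\end{proof}

For (1) we run an independent loop on each cycle. Near a switch this leaves extra vectors in the kernel of $d\Phi$, and we use the physical indices of the corners to remove them.

\begin{proof}[Proof of Theorem \ref{tori}(1)]
Taking $C$ large, we may assume $L$ is large. Choose a prime $c$ not dividing $L$ with $101<c<L/202$, and put $\pi(q)=cq$. Any two switches are then at distance at least $100$ in the sup metric.

Fix a vertex $j_0$. After translating the construction, $j_0$ is not a corner. Lower the physical dimension to $1$ at $j_0$ and to $2$ at the corners. By Theorem \ref{crit}, it suffices to show that this network is rigid.

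\smallskip\noindent\emph{The point.}
Divide the vertices other than $j_0$ and the corners into \emph{red sites} and \emph{blue sites}, according to the parity of $p+q$, where $0\le p,q<L$ are the coordinates. Every path with $20$ vertices on either cycle contains at least two sites of each color. Indeed, it contains at most two corners, at most three edges that wrap around, and possibly $j_0$.

There are at least $L^2/2-4L$ sites of each color. For $C$ large this is at least $\log_d(L^2m^2)+13$. So Proposition \ref{rigidloop} applies to the red cycle, with general slices $P_j$ at the red sites and $P_j=I$ elsewhere. Write $\bV^r$, $T^r$ and $\alpha_j$ for the ambient space, state and partial differentials of this loop. Define $Q_j$, $\bV^b$, $T^b$ and $\beta_j$ in the same way for blue.

We have $W_j=\Mat\ot\Mat$, with one factor for each cycle. Put $B_j=P_j\ot Q_j$ if $j$ is not a corner. At a corner $v$ put
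$$
B_v^0=I\ot I,\qquad B_v^1=P_v'\ot I+I\ot Q_v',
$$
with $P_v',Q_v'$ general.

Let $\delta\in\ker d\Phi_B$. Write $\delta_j$ for its component at $j$, taking only the slice $0$ if $j$ is a corner. The coordinates with index $0$ at every corner give
\begin{equation}\label{base}
\sum_j(\alpha_j\ot\beta_j)(\delta_j)=0 .
\end{equation}
Choose linear forms with $\lambda(T^r)=\mu(T^b)=1$. Apply $1\ot\mu$ to \eqref{base}. By Proposition \ref{rigidloop}(2), subtracting a gauge direction along the red cycle makes $(1\ot\mu\beta_j)\delta_j=0$ for all $j$. Doing the same for blue preserves this, and makes $(\lambda\alpha_j\ot1)\delta_j=0$ too.

We show that now $\delta=0$. It is enough to show that all $\delta_j=0$. For then the coordinates with index $1$ at the single corner $v$ give $(\alpha_v\ot\beta_v)(\delta_v^1)=0$, so the remaining slices $\delta_v^1$ vanish as well.

\smallskip\noindent\emph{Relations along the red cycle.}
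Put $S_j=\operatorname{im}\beta_j\cap\ker\mu$, and $S_F=\sum_{j\in F}S_j$ for a set $F$ of vertices. Apply Proposition \ref{rigidloop}(2) to \eqref{base}, with coefficients in $\ker\mu$. We obtain $X_s\in\Mat\ot\ker\mu$ on the red edges with
\begin{equation}\label{rel}
X_{j^-}P_j^a-P_j^aX_{j^+}=\bigl((1\ot\beta_j)\delta_j\bigr)^a\in\Mat\ot S_j .
\end{equation}
We claim that at each corner $v$ we also have
\begin{equation}\label{relc}
X_{v^-}P_v'-P_v'X_{v^+}\in\Mat\ot S_v .
\end{equation}
The coordinates with index $1$ at the single corner $v$ give
$$
\Sigma^r+\Sigma^b+(\alpha_v\ot\beta_v)(\delta_v^1)=0 .
$$
Here $\Sigma^r$ and $\Sigma^b$ collect the variations at the vertices $j\ne v$, with $P_v'\ot I$, respectively $I\ot Q_v'$, placed at $v$. By \eqref{rel}, $\Sigma^r$ telescopes to $(\alpha_v\ot1)(P_v'X_{v^+}-X_{v^-}P_v')$. By the same argument for blue, $\Sigma^b\in\bV^r\ot\operatorname{im}\beta_v$. The third term lies in this space too. Since $\alpha_v$ is injective, \eqref{relc} follows.

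Let $X_s^\circ\in\mathfrak{sl}_m\ot\ker\mu$ be the traceless part of $X_s$. We need three facts.

\begin{enumerate}
\item[(a)] \emph{If $X_s^\circ=0$ on both red edges at $j$, then $\delta_j=0$.}

By \eqref{rel}, $(1\ot\beta_j)\delta_j$ lies in $P_j\ot\bV^b$. It is killed by $\lambda\alpha_j\ot1$, so it is zero, and $\beta_j$ is injective.

\item[(b)] \emph{Let $F$ be a red path containing two vertices that are red sites or corners. Then $X_s^\circ\in\mathfrak{sl}_m\ot S_F$ for every red edge $s$ meeting $F$.}

Reduce \eqref{rel} and \eqref{relc} modulo $S_F$, and apply Lemma \ref{pass}.

\item[(c)] \emph{If $F$ and $F'$ are at distance more than $20$ along the blue cycle, then $S_F\cap S_{F'}=0$.}

An element of the intersection gives a relation among the $\beta_j$, supported on $F\cup F'$. By Proposition \ref{rigidloop}(2) it comes from matrices on the blue edges. Every blue arc from $F$ to $F'$ with no interior vertex in $F\cup F'$ has two blue sites in its interior. By Lemma \ref{pass} the matrices on such arcs are scalar. So the part of the relation supported on $F$ telescopes to a multiple of $T^b$. It lies in $\ker\mu$, so it is zero.
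\end{enumerate}

\smallskip\noindent\emph{Conclusion.}
Let $s$ be a horizontal red edge between the columns $p$ and $p+1$. From each end of $s$, follow the red cycle away from $s$ until two red sites or corners have been visited. This gives paths $F$ and $F'$ with at most $20$ vertices each. The red cycle turns back only after two consecutive corners, so $F$ and $F'$ stay on opposite sides of $s$.

A blue path with at most $20$ edges from $F$ to $F'$ must therefore use a horizontal blue edge between the columns $p$ and $p+1$. Such an edge is a side of a switch. By (b) and (c), $X_s^\circ=0$ unless a switch in these two columns lies within distance $40$ of $s$.

Suppose $j$ is not a corner. Both its red edges are horizontal. By (a), $\delta_j=0$ unless a switch within distance $41$ of $j$ meets the column of $j$. Exchanging the colors, $\delta_j=0$ unless a switch within distance $41$ meets the row of $j$. Two such switches would coincide, and $j$ would be a corner. So $\delta_j=0$.

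Finally let $s=vv'$ be a red side of a switch. The horizontal red edges at $v$ and $v'$ lie outside the column pair of that switch, so $X^\circ$ vanishes on them. Then \eqref{rel} at $v$ and $v'$ gives $X_s^\circ\in\mathfrak{sl}_m\ot(S_v\cap S_{v'})$. The blue cycle leaves the two lower corners downward and the two upper corners upward, so (c) applies to $\{v\}$ and $\{v'\}$. Hence $X_s^\circ=0$, and (a) gives $\delta_v=\delta_{v'}=0$.
\end{proof}

\section{Closed examples}\label{closed}

A graph with a cycle can give a closed set that is neither the whole space nor defined by ranks of flattenings.

\begin{example}\label{four}
Let $\G$ be the loop on four vertices and $m=d=2$. Every tensor satisfies the rank bounds given by the cuts of $\G$. The closure of $TNS(\G,2,2)$ is known to be a hypersurface \cite[\S5]{BDG}. We show that $TNS(\G,2,2)$ is itself closed. In particular $\eee_j'+1$ cannot be replaced by $\eee_j'$ in \eqref{hyp}.

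For $\alpha\in V_1^*$ and $\gamma\in V_3^*$, view $T(\alpha,\gamma)\in V_2\ot V_4$ as a $2\times2$ matrix. The form $Q(\alpha,\gamma)=\det T(\alpha,\gamma)$ lies in $S^2V_1\ot S^2V_3$, so it is a $3\times3$ matrix. It has rank three for $T(\alpha,\gamma)=(\alpha\cdot\gamma)I$. We claim
$$
TNS(\G,2,2)=\{T\mid\rank Q\le2\}.
$$

The states with diagonalizable pencils $B_1$ and $B_3$ are dense. They are exactly the $T$ for which the four matrices $T(\alpha_i,\gamma_l)$ have rank at most one, for some bases $\alpha_0,\alpha_1$ and $\gamma_0,\gamma_1$. Such a $Q$ vanishes on a $2\times2$ grid, so it has rank at most two.

Conversely, let $Q=q_1r_1+q_2r_2$ have rank two. Write it as $(q_1+tq_2)r_1+q_2(r_2-tr_1)$. For general $t$, both $q_1+tq_2$ and $r_2-tr_1$ have distinct roots, and these provide the bases. Bases are also clear if $Q=0$, or if $Q=qr$ and $q$ has distinct roots.

There remains $Q=qr$ where $q$ has a double root $\alpha_0$. If $T(\alpha_0,\cdot)=0$, then $T$ is a vector of $V_1$ times a state on the path $2,3,4$. Otherwise choose a basis $\gamma_0,\gamma_1$ with $T(\alpha_0,\gamma_l)\ne0$, and complete $\alpha_0$ to a basis. The double root gives
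$$
T(\alpha_0,\gamma_l)=b_l\ot c_l,\qquad T(\alpha_1,\gamma_l)=b_l'\ot c_l+b_l\ot c_l' .
$$
This is a state with $B_3$ diagonal, $B_1(\alpha_0)=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $B_1(\alpha_1)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
\end{example}

Theorems \ref{loops} and \ref{tori} do not extend to all large $2$-connected graphs, even of bounded valence.

\begin{example}
Take a chain of copies of the complete graph $K_6$. Join consecutive copies by two edges, with all the joining edges disjoint, and let $m\ge d^5$. Each copy has two vertices $o,z$ not on a joining edge. The vertex $z$ can collect five physical indices and pass them to $o$. The other four edges at $o$ can carry the external bonds. So each copy realizes an arbitrary tensor.

Hence $TNS(\G,m,d)$ equals the set of states on a path with bond dimension $m^2$ and physical dimension $d^6$. This set is closed however long the chain is, although $\dim\bW/\dim\bV$ tends to zero.
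\end{example}

\begin{remark}
Theorem \ref{crit} turns any further rigidity result into a non-closedness result, at the cost of one slice. The cases we leave open include lattices with open boundary or of higher dimension near their thresholds, and the exact threshold between $m$ and $2m$ for the triangle.
\end{remark}

\end{document}
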